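\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{fullpage,amsmath,amssymb,amsthm,hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\DeclareMathOperator{\E}{E}
\DeclareMathOperator{\rk}{rk}
\newcommand{\R}{\mathbb R}
\newcommand{\F}{\mathbb F}
\newcommand{\V}{\mathcal V}
\newcommand{\eps}{\varepsilon}
\newcommand{\ee}{\mathrm e}
\newcommand{\bi}{\mathbf i}
\newcommand{\bz}{\mathbf z}

\title{Tight Bounds for the Sparse Johnson-Lindenstrauss Transform\\ with Fast Hashing}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Houen and Thorup (ICALP 2023) showed that the \emph{Sparse Johnson-Lindenstrauss Transform} can be implemented with \emph{Mixed Tabulation hashing}. For keys of $c$ characters, their analysis loses a factor $\Omega(c)^{3c}$ in the target dimension $m$ and a factor $\Omega(c)^{3c/2}$ in the column sparsity $s$. We remove both losses. For the same hash function, $m=O(\eps^{-2}\log 1/\delta)$ and $s=O(\eps^{-1}\log 1/\delta)$ suffice with absolute constants, for every $s$ for which the construction is defined. The failure probability is $\delta$ plus an additive term that we determine up to a constant factor for each fixed number of input and derived characters. For large alphabets, we also reach the dimension $(4+o(1))\eps^{-2}\ln 1/\delta$, which is optimal among all linear maps. The proofs rest on a new sufficient condition on the hash function, which replaces decoupling and concentration by a single bound on mixed moments.
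\end{abstract}

\section{Introduction}

High dimensional data can often be replaced by a short random sketch with nearly the same Euclidean geometry. The basic guarantee is the following.

\begin{lemma}[\cite{JL}]
For $0<\eps,\delta<1/2$ and every $u$, there is a random matrix $A\in\R^{m\times u}$ with $m=O(\eps^{-2}\log1/\delta)$ such that $\Pr[|\|Aw\|_2^2-1|\ge\eps]\le\delta$ for every unit vector $w\in\R^u$.
\end{lemma}

For large $u$, the order of $m$ is optimal~\cite{JW,KMN}. In fact, the least possible dimension is $(4+o(1))\eps^{-2}\ln1/\delta$ as $\eps,\delta\to0$~\cite{BGK}.

\paragraph*{Sparse Johnson-Lindenstrauss Transform.}
Kane and Nelson~\cite{KN} obtained the optimal order of $m$ with only $s=O(\eps^{-1}\log1/\delta)$ non-zeros per column. Each non-zero coordinate of $w$ is then processed in $O(s)$ time, provided that the column is available.

\paragraph*{Using Hashing.}
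For large $u$, the columns are generated by a hash function. The analyses in~\cite{KN,CJN} use $\Omega(\log1/\delta)$-wise independence. Houen and Thorup~\cite{HT} gave weaker sufficient conditions and verified them for a fast hash function. Their bounds are, however, worse than those for full randomness by factors that grow faster than exponentially in the number of characters of a key. We ask whether fast hashing has to cost anything in dimension or sparsity.

\paragraph*{Mixed Tabulation Hashing.}
Let $\Sigma=[N]$, where $N$ is a power of two, and identify $[u]$ with $\Sigma^c$. A \emph{Simple Tabulation} function looks up each character in its own fully random table and combines the results by XOR, written $\oplus$, or by multiplication if the values are signs. \emph{Mixed Tabulation}~\cite{DKRT} is the function $h_1(x)\oplus h_3(h_2(x))$, where $h_1,h_2,h_3$ are independent Simple Tabulation functions and $h_2(x)\in\Sigma^d$ consists of $d$ \emph{derived characters}.

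The theorem of~\cite{HT} for this function assumes
\[
m\ge\gamma^{3c}\eps^{-2}\log1/\delta,\qquad s\ge\gamma^{3c/2}\eps^{-1}\log1/\delta,\qquad
\gamma=\Theta\Big(c\max\Big\{1,\frac{\log1/\delta}{\log N}\Big\}\Big),
\]
and its proof also uses $s\le\sqrt N$. It bounds the failure probability by $\delta+4\cdot3^c\eps^{-2}\frac smN^{-d}$.\footnote{The statement in~\cite{HT} displays the additive term as $\eps3^cN^{-d}$. We quote the term that its proof gives. By Theorem~\ref{thm:lower}, the displayed term is too small when $\eps$ is small and $s=\Theta(\eps m)$.}

\paragraph*{Our Contributions.}
We give a new sufficient condition on the hash function (Theorem~\ref{thm:general}) and use it to prove the following.
\begin{enumerate}
\item For Mixed Tabulation, $\gamma^{3c}$ and $\gamma^{3c/2}$ can be replaced by an absolute constant, and every $s\le N$ is allowed (Theorem~\ref{thm:mixed}). The additive term is that of~\cite{HT}, plus a term that is smaller by a factor $O_{c,d}(sN^{-d})$.
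\item The additive term has the right order for all fixed $c,d$. Its factor $3^c$ cannot be lowered by more than $O(\sqrt c)$ (Theorem~\ref{thm:lower}).
\item For fixed $c$ and $m=N^{o(1)}$, the dimension $(4+o(1))\eps^{-2}\ln1/\delta$ suffices, with additive term $N^{-(1-o(1))d}$ (Theorem~\ref{thm:sharp}).
\item If finite field arithmetic is allowed, a different hash function handles every $\delta$ with no additive term and $O(1)$ operations per non-zero (Theorem~\ref{thm:poly}).
\end{enumerate}

\subsection{Sparse Johnson-Lindenstrauss Transform}\label{sec:construction}

Let $b=m/s$ be a power of two. Given $h\colon[s]\times[u]\to[b]$ and $\sigma\colon[s]\times[u]\to\{-1,1\}$, column $x$ of $A$ has the entry $\sigma(i,x)/\sqrt s$ in position $ib+h(i,x)$ for each $i\in[s]$, and zeros elsewhere. We call $i$ a \emph{row} of the hash function.

The Mixed Tabulation version is exactly the one in~\cite{HT}. It is defined for $s\le N$. Write $h_2=(g_j)_{j\in[d]}$ and $\phi_j(i,x)=g_j(x)\oplus i$. Then
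\begin{equation}\label{eq:hash}
h(i,x)=h_1(x)\oplus\bigoplus_{j\in[d]}T_j[\phi_j(i,x)],\qquad
\sigma(i,x)=\sigma_1(x)\prod_{j\in[d]}S_j[\phi_j(i,x)].
\end{equation}
Here $h_1\colon\Sigma^c\to[b]$, $\sigma_1\colon\Sigma^c\to\{-1,1\}$ and $g_j\colon\Sigma^c\to\Sigma$ are Simple Tabulation functions, and $T_j\colon\Sigma\to[b]$ and $S_j\colon\Sigma\to\{-1,1\}$ are fully random tables. All of them are independent.

\subsection{Hashing Speed}

A column of \eqref{eq:hash} takes $c+ds$ lookups, if tables with the same index are stored together. The tables have $(c+d)N$ entries in total. Increasing $c$ therefore shrinks the tables at almost no cost in time, which is why it matters that $m$ and $s$ need not grow with $c$. Measurements of the speed of Mixed Tabulation can be found in~\cite{DKT}.

\section{Related Work}

\paragraph*{Sparse Transforms.}
The idea of controlling the number of collisions between two columns, and leaving the rest to the signs, comes from the code construction of~\cite{KN}. Moments of these collision counts are used in~\cite{CJN}. Sk\'orski~\cite{Sko} obtained the leading constant $4$ for a sparse transform with independent random columns. The order $s=\Theta(\eps^{-1}\log1/\delta)$ is needed for the construction above when $m=O(\eps^{-2}\log 1/\delta)$, even with full randomness~\cite{KN}. For arbitrary matrices, the lower bound of~\cite{NN} is smaller by a factor $\log1/\eps$; see also~\cite{HKLNS}. We do not address that gap.

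\paragraph*{Previous Work on Tabulation Hashing.}
The closest work is~\cite{HT}, which builds on the moment bounds of~\cite{HT22}. From it we take the separate treatment, by a second moment, of pairs of keys with identical derived characters. The factor $3^c$ in that moment goes back to~\cite{BCLMO}. Viewing keys as vectors over $\F_2$, and charging for linear dependencies among derived characters, is a standard method in this area~\cite{Tho,DKRT,BBKHT}. We combine it with an expansion over pairings, as in Wick's formula for Gaussian moments.

\paragraph*{Polynomial Hashing.}
Fast multipoint evaluation is suggested for the sparse transform in~\cite{KN}. Christiani and Pagh~\cite{CP} generate a stream of $k$-independent values in constant time per value. Theorem~\ref{thm:poly} needs random access to columns, and is a short combination of the code construction with the additive FFT of~\cite{LCH}.

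\subsection{Preliminaries}

We write $[n]=\{0,\dots,n-1\}$, $\|Y\|_p=(\E|Y|^p)^{1/p}$, and $[\mathcal A]$ for the indicator of $\mathcal A$. Throughout, $w$ is a fixed unit vector, $0<\eps,\delta<1$, and $c,d\ge1$.

We use two standard inequalities for independent uniform signs $\epsilon_i$ and $q\ge2$; see~\cite{OD}. \emph{Khintchine's inequality} gives $\|\sum a_i\epsilon_i\|_q\le\sqrt q\,\|a\|_2$, and for even $q$ it gives $\E(\sum a_i\epsilon_i)^q\le(q-1)!!\,\|a\|_2^q$. \emph{Bonami's inequality} gives $\|F\|_q\le(q-1)^{k/2}\|F\|_2$ for every polynomial $F$ of degree at most $k$ in the signs.

Identify a key $x$ with the indicator vector of $\{(l,x_l):l\in[c]\}$ in $\V=\F_2^{[c]\times\Sigma}$. We write $+$ for addition in $\V$, and call $x+y$ the \emph{difference} of $x$ and $y$. A Simple Tabulation function extends to a uniformly random linear map on $\V$. A Simple Tabulation sign function extends to a uniformly random character $\chi$ of $\V$, so $\E\chi(v)=[v=0]$. Define
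\[
R(v)=\sum_{x,y:\ x+y=v}|w_xw_y|,\qquad
f(\chi)=\Big(\sum_x|w_x|\chi(x)\Big)^2=\sum_vR(v)\chi(v).
\]
Then $f\ge0$ and $\E f=R(0)=1$. Applying Khintchine's inequality in one position at a time, followed each time by the triangle inequality in $L^k$, gives
\begin{equation}\label{eq:f}
\E f^k\le((2k-1)!!)^c\quad\text{for integers }k\ge1,
\qquad\text{and in particular}\qquad\sum_vR(v)^2=\E f^2\le3^c.
\end{equation}

\section{Overview of the New Analysis}

For $x\ne y$, put
\[
\kappa(i,x,y)=\sigma(i,x)\sigma(i,y)[h(i,x)=h(i,y)],\qquad X_{xy}=\sum_{i\in[s]}\kappa(i,x,y),
\]
and let $X_{xx}=0$. The distortion is
\[
Z=\|Aw\|_2^2-1=w^\top Xw/s.
\]
We expand $\E Z^p$ as a sum over $2p$-tuples of keys. With fully random signs, a term survives only if its $2p$ arguments $(i,x)$ can be matched into equal pairs. Summing over the matchings gives the moment of a centered chi-square variable.

With Mixed Tabulation, there are further terms in which distinct arguments are matched because they read the same table entry. We group these by the \emph{rank} $r$ of the differences between matched keys. Whatever $w$ is, the terms of rank $r$ weigh at most $(2^p(p+1)^c)^r$ times the main term. On the other hand, a term has to survive in all $d$ derived tables. If we take the matching from the table where the rank is smallest, then each table must contain $r$ independent coincidences. This gives a penalty of roughly $(sN^{-d})^{\Omega(r)}$. Hence $c$ and $d$ only affect correction terms, as long as $p$ is a small multiple of $\log(N^d/s)$. Moments of this order are enough to reach failure probabilities below the additive term.

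\section{Technical Results}

\paragraph*{Pairings.}
Let $p\ge2$ be even. A tuple $\bz=(z_1,\dots,z_{2p})$ of keys has $2p$ \emph{slots}. Slots $2k-1$ and $2k$ form the $k$th \emph{factor}. For a matrix $Y$, we write $Y(\bz)=\prod_{k=1}^pY_{z_{2k-1}z_{2k}}$.

A \emph{pairing} $\pi$ is a perfect matching of the slots. For an edge $e=\{t,t'\}$ of $\pi$, let $v_e=z_t+z_{t'}$. Let $\rk(\pi,\bz)$ be the dimension of the span of the $v_e$. The edges of $\pi$ join the factors into cycles. A cycle with just one factor is a \emph{loop}. Let $\alpha(\pi)$ be the number of loops and $\lambda(\pi)$ the number of other cycles. Finally, put
\[
\mu=\frac{s^2}m,\qquad\Lambda=\mu+p,\qquad\Gamma=\sqrt{2p\Lambda},\qquad
W(\pi)=\frac\mu\Lambda\,\Gamma^{\alpha(\pi)}\Lambda^{\lambda(\pi)}.
\]
Here $\mu$ is the expected number of collisions between two random columns.

\begin{definition}[Pairing bound]
A random $u\times u$ matrix $Y$ is \emph{$(p,\beta)$-paired} if, for all $\bz$,
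\[
|\E Y(\bz)|\le[z_1+\dots+z_{2p}=0]\sum_\pi\beta^{\rk(\pi,\bz)}\,W(\pi),
\]
with the convention $0^0=1$.
\end{definition}

This condition does not mention $w$. Fully random hashing satisfies it with $\beta=0$, as the proof in Section~\ref{sec:poly} shows.

\paragraph*{The Main Result.}

\begin{theorem}\label{thm:general}
If $Y$ is $(p,\beta)$-paired, then
\[
\E(w^\top Yw)^p\le\Theta\,\frac\mu\Lambda\,(36p\Lambda)^{p/2},
\qquad\text{where}\quad\Theta=\sum_{r=0}^{p-1}\big(2^p(p+1)^c\beta\big)^r.
\]
In particular, suppose that $X$ is $(p,\beta)$-paired with $\beta\le2^{-p-1}(p+1)^{-c}$, that $m\ge540\,\eps^{-2}p$, and that $s\ge24\,\eps^{-1}p$. Then $\Pr[|Z|\ge\eps]\le2\ee^{-p}$.
\end{theorem}

We do not claim that the conditions of~\cite{HT} imply ours. The benefit of ours is that the parameter $\beta$, once small enough, has no effect on $m$ and $s$, whereas their parameters multiply both.

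\subsection{Mixed Tabulation Hashing}

Let $X^0$ be the part of $X$ on the pairs with $h_2(x)=h_2(y)$, and let $Z_0=w^\top X^0w/s$. By \eqref{eq:hash},
\begin{equation}\label{eq:z0}
Z_0=\sum_{x\ne y}w_xw_y\,\sigma_1(x+y)\,[h_1(x+y)=0,\ h_2(x+y)=0].
\end{equation}
This is the distortion of a single CountSketch with $bN^d$ buckets. Our central theorem says that it is essentially the only price of using Mixed Tabulation.

\begin{theorem}\label{thm:mixed}
There is an absolute constant $C$ such that the following holds for all $c,d,N$ and all $s\le N$. Let $(h,\sigma)$ be given by \eqref{eq:hash}, and put $\nu=sN^{-d}$ and $K=(c+d)^{C(c+d)}$. If
\[
m\ge C\eps^{-2}\ln(2/\delta)\qquad\text{and}\qquad s\ge C\eps^{-1}\ln(2/\delta),
\]
then
\begin{align}
\Pr[|Z-Z_0|\ge\eps/2]&\le\delta+K\nu\cdot\eps^{-2}\frac smN^{-d},\label{eq:main1}\\
\Pr[|Z|\ge\eps]&\le\delta+(4\cdot3^c+K\nu)\,\eps^{-2}\frac smN^{-d}.\label{eq:main2}
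\end{align}
\end{theorem}

The term $K\nu$ is at most $1$ once $N^d/s\ge K$. For fixed $c,d$ and large $N$, this covers every $s\le N$ when $d\ge2$, and every $s\le N/K$ when $d=1$. We do not know whether $K\nu$ can be dropped in the remaining cases. The value of $C$ from our proof is very large. The next theorem gives the best possible constant in the dimension, at the price of a somewhat larger additive term.

\begin{theorem}\label{thm:sharp}
For every $\zeta>0$ there is $C_\zeta$, depending only on $\zeta$, such that the following holds for \eqref{eq:hash}. If $\delta\le1/C_\zeta$, $m\ge(4+\zeta)\eps^{-2}\ln(1/\delta)$ and $s\ge C_\zeta\eps^{-1}\ln(1/\delta)$, then
\[
\Pr[|Z|\ge\eps]\le\delta+\Big(\frac{(C_\zeta\ln(1/\delta))^{2c}\,m}{N}\Big)^d.
\]
\end{theorem}

Finally, the additive term in \eqref{eq:main2} is necessary.

\begin{theorem}\label{thm:lower}
Let $(h,\sigma)$ be given by \eqref{eq:hash}.
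\begin{enumerate}
\item If $N\ge2/\eps$, then some unit vector has $\Pr[|Z|\ge\eps]\ge\frac1{18}\min\{1,\eps^{-2}\frac smN^{-d}\}$.
\item For every $c\ge2$ there is $\eps\in(0,1)$ such that, if $N\ge2c^{2c}$, some unit vector has
$\Pr[|Z_0|\ge2\eps]=\Omega(3^cc^{-1/2}\eps^{-2}\frac smN^{-d})$, with an absolute implied constant.
\end{enumerate}
\end{theorem}

By \eqref{eq:main1}, the second bound also holds for $\Pr[|Z|\ge\eps]$ if we take $\delta=N^{-2d}$, take $m$ and $s$ of the least order allowed by Theorem~\ref{thm:mixed}, and let $N\to\infty$.

\subsection{Polynomial Hashing}

\begin{theorem}\label{thm:poly}
For all $u,\eps,\delta$ there is a pair $(h,\sigma)$ with $m=O(\eps^{-2}\log(2/\delta))$ and $s=O(\eps^{-1}\log(2/\delta))$ such that $\Pr[|Z|\ge\eps]\le\delta$ for every unit vector. It is described by $O(s)$ elements of $\F_{2^\ell}$, where $\ell=O(\log(us))$. Any column of $A$ can be computed with $O(s)$ field and word operations.
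\end{theorem}

\section{Analysis of the Sparse Johnson-Lindenstrauss Transform}

Theorem~\ref{thm:general} follows from two lemmas. One sums over pairings and the other sums over keys.

\begin{lemma}\label{lem:cycles}
Let $G_p=\ee^{1/2}(p!)^{1/p}\big(2+\sqrt{2\Lambda/p}\big)$. Then
\[
\sum_{\pi:\ \alpha(\pi)=0}W(\pi)\le G_p^p\qquad\text{and}\qquad
\sum_\pi W(\pi)\le\frac\mu\Lambda(36p\Lambda)^{p/2}.
\]
\end{lemma}

\begin{lemma}\label{lem:keys}
For $1\le r\le p-1$, the sum of $\prod_{e=1}^pR(v_e)$ over all $(v_1,\dots,v_p)\in\V^p$ that have rank $r$ and sum zero is at most $(2^p(p+1)^c)^r$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:general}]
Fix $\pi$. Summing $\prod_t|w_{z_t}|$ over the tuples $\bz$ with prescribed differences $(v_e)_{e\in\pi}$ gives $\prod_eR(v_e)$. Also, $\sum_tz_t=\sum_ev_e$. Therefore
\[
\E(w^\top Yw)^p\le\sum_\bz|\E Y(\bz)|\prod_t|w_{z_t}|
\le\sum_\pi W(\pi)\sum_{v_1+\dots+v_p=0}\beta^{\rk(v_1,\dots,v_p)}\prod_eR(v_e).
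\]
The rank is at most $p-1$, and rank zero contributes $R(0)^p=1$. So the inner sum is at most $\Theta$ by Lemma~\ref{lem:keys}, and Lemma~\ref{lem:cycles} gives the moment bound.

Under the further assumptions, $\Theta\le2$ and $36p\Lambda/(\eps s)^2\le36/540+36/576<\ee^{-2}$. Markov's inequality finishes the proof.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:cycles}]
There are $2^{k-1}(k-1)!$ ways to join $k$ given factors into a single cycle. Let $G$ be a centered chi-square variable with $\Lambda$ degrees of freedom. Its $k$th cumulant is $2^{k-1}(k-1)!\,\Lambda$ for $k\ge2$. The formula for moments in terms of cumulants thus gives
\[
\sum_{\pi:\ \alpha(\pi)=0}\Lambda^{\lambda(\pi)}=\E G^p,\qquad
\sum_\pi\Gamma^{\alpha(\pi)}\Lambda^{\lambda(\pi)}=\E(\Gamma+G)^p.
\]
All moments of $G$ are non-negative. Hence, for $0<\theta<1/2$,
\[
\E G^p\le p!\,\theta^{-p}\E\ee^{\theta G}\le p!\,\theta^{-p}\exp\Big(\frac{\Lambda\theta^2}{1-2\theta}\Big).
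\]
For $1/\theta=2+\sqrt{2\Lambda/p}$, the exponent is at most $p/2$, so $\|G\|_p\le G_p$. Since $\mu\le\Lambda$, this proves the first claim. For the second, $(p!)^{1/p}\le(p+1)/2\le3p/4$ and $p\le\Lambda$ give $G_p\le4.3\sqrt{p\Lambda}$. Hence $\|\Gamma+G\|_p\le6\sqrt{p\Lambda}$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:keys}]
Given a tuple, choose a basis $(v_k)_{k\in B}$ greedily among its entries, and write $v_e=\sum_{k\in B}L_{ek}v_k$. The binary $p\times r$ matrix $L$ determines $B$, and there are at most $2^{pr}$ such matrices. Since $\sum_ev_e=0$, every column of $L$ has an even number of ones. In particular, every column has a one in a row outside $B$.

Fix $L$, and enlarge the sum by letting $(v_k)_{k\in B}$ range over all of $\V^r$. The function $f$ is a probability density with respect to the uniform distribution on characters. Draw independent characters $\chi_e$, $e\notin B$, with this density, so that $\E\chi_e(v)=R(v)$. Let $\psi_k$ be the product of those $\chi_e$ for which $L_{ek}=1$. Then
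\[
\sum_{(v_k)_{k\in B}}\prod_{e=1}^pR(v_e)
=\E\prod_{k\in B}\sum_{v\in\V}R(v)\psi_k(v)
=\E\prod_{k\in B}f(\psi_k)\le\max_{k\in B}\E f(\psi_k)^r,
\]
by H\"older's inequality. The product defining $\psi_k$ is not empty, so we may condition on all but one of its terms. With $\chi$ uniform, H\"older's inequality and \eqref{eq:f} then give
\[
\E f(\psi_k)^r\le\max_\psi\E\big[f(\chi)f(\chi\psi)^r\big]\le\E f(\chi)^{r+1}\le((2r+1)!!)^c.
\]
By the AM--GM inequality, $(2r+1)!!\le(r+2)^r\le(p+1)^r$.
\end{proof}

\section{Analysis of Mixed Tabulation Hashing}

The main work is to prove the following lemma.

\begin{lemma}\label{lem:decomp}
For every even $p\ge2$, the matrix $X-X^0$ is a sum of at most three matrices that are $(p,\beta)$-paired with $\beta=(4p)^d\nu^{1/3}$.
\end{lemma}

\subsection{Notation and Positivity}

Let $\Sigma_0=[2^{\lceil\log_2s\rceil}]$. This is a subspace of $\Sigma$ that contains $[s]$ and has fewer than $2s$ elements.

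A \emph{row vector} $\bi=(i_1,\dots,i_{2p})$ assigns a row to each slot, with $i_{2k-1}=i_{2k}$ for every $k$. Put $\kappa(\bi,\bz)=\prod_k\kappa(i_{2k},z_{2k-1},z_{2k})$. If the two keys of each factor are distinct, then $X(\bz)=\sum_\bi\kappa(\bi,\bz)$.

Given $(\bi,\bz)$, table $j$ \emph{accepts} $\pi$ if $\phi_j(i_t,z_t)=\phi_j(i_{t'},z_{t'})$ for every edge $e=\{t,t'\}$ of $\pi$. Equivalently,
\begin{equation}\label{eq:accept}
i_t\oplus i_{t'}=g_j(v_e)\qquad\text{for every edge }e=\{t,t'\}.
\end{equation}
Let $r_j=r_j(\bi,\bz)$ be the least rank of a pairing accepted by table $j$, and let $r_j=\infty$ if there is none.

A set $J\subseteq[d]$ \emph{separates} $x$ and $y$ if $g_j(x)\ne g_j(y)$ for some $j\in J$. For non-empty $J$, define $\kappa_J$ like $\kappa$, but after deleting from \eqref{eq:hash} the functions $h_1,\sigma_1$ and the tables outside $J$. Put
\[
\Phi_J(\bi,\bz)=\E[\kappa_J(\bi,\bz)\mid h_2].
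\]
This quantity depends on $h_2$ only through $(g_j)_{j\in J}$.

\begin{lemma}\label{lem:positive}
We have $\Phi_J\ge0$, and $\Phi_J=0$ unless $r_j<\infty$ for all $j\in J$. Moreover,
\[
0\le\E[\kappa(\bi,\bz)\mid h_2]\le\Big[\sum_tz_t=0\Big]\,\Phi_J(\bi,\bz)\prod_{j\notin J}[r_j<\infty].
\]
\end{lemma}

\begin{proof}
Given $h_2$, the signs are independent of the locations. Averaging over $\sigma_1$ gives $[\sum_tz_t=0]$. Averaging over $S_j$ gives $1$ if each entry is read an even number of times and $0$ otherwise, that is, $[r_j<\infty]$. What remains is the probability that all $p$ factors collide. Given $h_1$ and the tables outside $J$, this event is an affine system of equations over $\F_2$ in the entries of $(T_j)_{j\in J}$. Its homogeneous version is the collision event for $\kappa_J$, and has at least as many solutions.
\end{proof}

\subsection{Summing over Rows}

\begin{lemma}\label{lem:bernoulli}
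If $Q$ is a sum of independent variables with values in $[0,2]$ and $\E Q=\mu$, then $\E Q^q\le\mu\Lambda^{q-1}$ for all real $1\le q\le p$.
\end{lemma}

\begin{proof}
Write $Q=\sum_t\xi_t$. For an integer $q\ge2$, independence gives
\[
\E Q^q=\sum_t\E[\xi_tQ^{q-1}]\le\sum_t\E\xi_t\cdot\E(Q-\xi_t+2)^{q-1}\le\mu(\|Q\|_{q-1}+2)^{q-1}.
\]
If $\|Q\|_{q-1}\le\mu+q-2$, then $\E Q^q\le\mu(\mu+q)^{q-1}\le(\mu+q-1)^q$, where the last step is AM--GM. This proves the lemma for integers by induction. H\"older's inequality interpolates between them.
\end{proof}

\begin{lemma}\label{lem:rows}
Fix $h_2$ and a tuple $\bz$ all of whose factors are separated by $J$. Fix a pairing $\pi$ and values $a_e\in\Sigma$ for $e\in\pi$. The sum of $\Phi_J(\bi,\bz)$ over the row vectors satisfying $i_t\oplus i_{t'}=a_e$ for every edge $e=\{t,t'\}$ is at most $W(\pi)$. The sum is empty unless every $a_e$ lies in $\Sigma_0$.
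\end{lemma}

\begin{proof}
The last claim holds because $\Sigma_0$ is a subspace containing $[s]$.

First consider one factor $(x,y)$. Put $Q=\sum_i|\kappa_J(i,x,y)|$ and $U=\sum_i\kappa_J(i,x,y)$. Choose $j\in J$ with $a=g_j(x+y)\ne0$, and condition on all other tables. Partition the rows into the classes $\{i,i\oplus a\}\cap[s]$. The rows of a class read the same two entries of table $j$, and different classes read disjoint pairs of entries. Each row collides with probability $1/b$, so Lemma~\ref{lem:bernoulli} applies to $Q$.

Given also $T_j$, we have $U=\sum_t\epsilon_t\eta_t$, where $t$ ranges over the classes, the $\epsilon_t$ are independent uniform signs, and $\sum_t\eta_t^2\le2Q$. By Khintchine's inequality, $\E|U|^q\le(2q)^{q/2}\E Q^{q/2}$ for $q\ge2$. Thus
\begin{equation}\label{eq:pair}
\E Q^q\le\frac\mu\Lambda\Lambda^q\quad(1\le q\le p),\qquad
\E|U|^q\le\frac\mu\Lambda\Gamma^q\quad(2\le q\le p).
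\end{equation}

Each constraint $i_t\oplus i_{t'}=a_e$ involves only one cycle of $\pi$. The constrained sum of $\kappa_J(\bi,\bz)$ is therefore a product with one term per cycle. For a loop, the term is either zero or the variable $U$ of its factor. For a longer cycle, the row of its first factor determines all its other rows. The term is then at most the variable $Q$ of that factor in absolute value.

Let $n\le p$ be the number of cycles, and note that $n\ge2$ if there is a loop. H\"older's inequality with all exponents equal to $n$, together with \eqref{eq:pair}, bounds the expectation of the product by $W(\pi)$.
\end{proof}

\subsection{The Pairing Bound}

\begin{lemma}\label{lem:rank}
For fixed $\bi,\bz$ and every integer $r\ge0$, we have $\Pr[r\le r_j<\infty]\le(2p/N)^r$.
\end{lemma}

\begin{proof}
Represent slot $t$ by the vector $(i_t,z_t)\in\Sigma\times\V$, and regard $\phi_j$ as a linear map on this space. Suppose that $r_j<\infty$, so every fiber of $\phi_j$ contains an even number of slots. We build subspaces $\{0\}=H_0\subset H_1\subset\cdots$ of $\ker\phi_j$ with $\dim H_k=k$.

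If every coset of $H_k$ contains an even number of slots, we stop. Matching the slots within cosets then gives an accepted pairing of rank at most $k$. Otherwise, let $t$ be the first slot whose coset contains an odd number of slots. The fiber containing $t$ must contain a slot $t'$ outside this coset. We obtain $H_{k+1}$ by adjoining $(i_t\oplus i_{t'},z_t+z_{t'})$.

If $r\le r_j<\infty$, the process makes at least $r$ steps. The space $H_r$ is determined by the $r$ choices of $t'$, so it belongs to a list of at most $(2p)^r$ spaces that does not depend on $g_j$. A fixed space with basis $(a_k,v_k)_{k=1}^r$ lies in $\ker\phi_j$ precisely when $g_j(v_k)=a_k$ for all $k$. This has probability $N^{-r}$ if the $v_k$ are linearly independent, and is impossible otherwise.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:decomp}]
If $d\ge2$, divide $[d]$ into two \emph{groups} of sizes $\lfloor d/2\rfloor$ and $\lceil d/2\rceil$. If $d=1$, use the single group $[d]$. Either way, each group has at least $\lfloor d/2\rfloor$ tables outside it. We split $X-X^0$ according to the set of groups that separate a pair of keys. This gives at most three matrices, whose supports depend only on $h_2$.

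Fix $\bz$. If $\sum_tz_t\ne0$, all the relevant expectations vanish by Lemma~\ref{lem:positive}, so assume that $\sum_tz_t=0$. For a group $J$, let $M_J$ be the indicator that $J$ separates every factor of $\bz$.

\medskip\noindent\emph{Pairs separated by only one of two groups.}
Let $Y$ be the part of $X$ on pairs separated by $J$ but not by the other group $J'$. Let $\pi_0$ be the pairing that consists of $p$ loops. Lemmas~\ref{lem:positive} and~\ref{lem:rows}, the latter with all $a_e=0$, give $0\le\E[Y(\bz)\mid h_2]\le W(\pi_0)$. Furthermore, $Y(\bz)=0$ unless every $g_j$ with $j\in J'$ vanishes on all the differences $z_{2k-1}+z_{2k}$. That event has probability $N^{-|J'|\rk(\pi_0,\bz)}$. Since $N^{-|J'|}\le N^{-d/3}\le\nu^{1/3}$, the matrix $Y$ is $(p,\beta)$-paired.

\medskip\noindent\emph{Pairs separated by every group.}
Now let $Y$ be the part of $X$ on these pairs, and put $M=\prod_JM_J$. Fix $\bi$, and suppose that $M\cdot\E[\kappa(\bi,\bz)\mid h_2]>0$. Then all the $r_j$ are finite. Let $j$ be the first table that minimizes $r_j$, and let $\pi$ be a pairing of rank $r_j$ that it accepts. If this rank is zero, then by \eqref{eq:accept} every table accepts $\pi$, so $j=0$. Writing $J(j)$ for the group containing $j$, Lemma~\ref{lem:positive} gives
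\[
M\cdot\E[\kappa(\bi,\bz)\mid h_2]\le
\sum_{(j,\pi)}[j\text{ accepts }\pi]\,M_{J(j)}\,\Phi_{J(j)}(\bi,\bz)
\prod_{j'\notin J(j)}[\rk(\pi,\bz)\le r_{j'}<\infty],
\]
where pairings of rank zero are included only for $j=0$.

Consider one term $(j,\pi)$, and put $J=J(j)$ and $r=\rk(\pi,\bz)$. We bound its contribution in three steps.
\begin{enumerate}
\item Only the last product depends on the independent maps $g_{j'}$ with $j'\notin J$. By Lemma~\ref{lem:rank}, its expectation is at most $(2p/N)^{r\lfloor d/2\rfloor}$.
\item Fix the maps in $J$ and sum the rest of the term over $\bi$. By \eqref{eq:accept} and Lemma~\ref{lem:rows}, the sum is at most $W(\pi)\,[g_j(v_e)\in\Sigma_0\text{ for all }e\in\pi]$.
\item This last event has probability $(|\Sigma_0|/N)^r\le(2s/N)^r$.
\end{enumerate}
There are at most $d^r$ choices of $j$ for a pairing of rank $r$. Hence $Y$ is $(p,\beta')$-paired with
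\[
\beta'=d\cdot\frac{2s}N\Big(\frac{2p}N\Big)^{\lfloor d/2\rfloor}
\le(4p)^d\Big(\frac sN\Big)^{1/2}N^{-(d-1)/2}=(4p)^d\nu^{1/2}\le\beta.\qedhere
\]
\end{proof}

\subsection{Absolute Constants}

\begin{proof}[Proof of Theorem~\ref{thm:mixed}]
We prove \eqref{eq:main1} with threshold $\eps$ in place of $\eps/2$. The stated form follows by rescaling $\eps$ and enlarging $C$. Note that $\eps^{-2}\frac smN^{-d}=\nu/(\eps^2m)$.

By Lemma~\ref{lem:decomp}, Theorem~\ref{thm:general} and the triangle inequality, every even $p\ge2$ satisfies
\[
\E(s(Z-Z_0))^p\le\Theta\,\frac\mu\Lambda\,(324p\Lambda)^{p/2},
\]
where $\Theta$ is evaluated at $\beta=(4p)^d\nu^{1/3}$. Markov's inequality gives
\begin{equation}\label{eq:tail}
\Pr[|Z-Z_0|\ge\eps]\le\Theta\,\frac{324p}{\eps^2m}\,\rho^{p/2-1},
\qquad\rho=324\Big(\frac p{\eps^2m}+\frac{p^2}{\eps^2s^2}\Big).
\end{equation}
Put $D=\ln(1/\nu)\ge0$. Choose an absolute constant $C_0$ such that $D\ge C_0(c+d)\ln(c+d)$ implies both $D\ge80$ and $D\ge10(c+d)\ln D$.

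Suppose first that $D\ge C_0(c+d)\ln(c+d)$. Let $q=\min\{\ln(2/\delta),D/40\}$ and $p=2\lceil q\rceil+2$. Then $4\le p\le D/10$ and $p\le8\ln(2/\delta)$. The first bound gives
\[
2^p(p+1)^c\beta\le\ee^{D/10}D^{c+d}\ee^{-D/3}\le\ee^{-2D/15}\le1/2,
\]
so $\Theta\le2$. The second gives $\rho\le324(8/C+64/C^2)$, so $4\rho\le\ee^{-80}$ if $C$ is large enough. As $p\le4^{p/2-1}$ and $p/2-1\ge q$, the probability in \eqref{eq:tail} is at most
\[
\frac{648}{\eps^2m}\,\ee^{-80q}\le\frac{648}{\eps^2m}(\delta+\nu^2)\le\delta+\frac{648\nu^2}{\eps^2m}.
\]

Otherwise, $\nu^{-2}\le(c+d)^{2C_0(c+d)}$. We then take $p=2$ in \eqref{eq:tail}, for which $\Theta\le1+4\cdot3^c8^d$. The resulting bound $648\,\Theta/(\eps^2m)$ is at most $K\nu^2/(\eps^2m)$ if $C$ is large enough. This proves \eqref{eq:main1}.

Finally, group the terms of \eqref{eq:z0} by $v=x+y$. The signs $\sigma_1(v)$ are orthonormal, and each $v\ne0$ lies in the kernel of $(h_1,h_2)$ with probability $1/(bN^d)$. By \eqref{eq:f}, $\E Z_0^2\le3^c/(bN^d)$. Chebyshev's inequality at $\eps/2$ now gives \eqref{eq:main2}.
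\end{proof}

\subsection{The Leading Constant}

\begin{proof}[Proof of Theorem~\ref{thm:sharp}]
Let $p=2\lceil\ln(1/\delta)\rceil$, and let $\xi\in(0,1)$ be a small constant depending on $\zeta$. Call table $j$ \emph{good} if
\[
\sum_{v\ne0}R(v)^2[g_j(v)\in\Sigma_0]\le\frac{\xi^2}{p^{2c}}
\qquad\text{and}\qquad
\sum_{v\ne0}R(v)^2[g_j(v)=0]\le\frac{\xi^2\eps^2}{p^{2c}}.
\]
By \eqref{eq:f} and Markov's inequality, a table fails to be good with probability at most
\[
3^cp^{2c}\xi^{-2}\,\frac{2s+\eps^{-2}}N\le(C_\zeta\ln(1/\delta))^{2c}\,\frac mN,
\]
if $C_\zeta$ is large enough. These events are independent for different $j$. It thus suffices to fix $h_2$ with a good table $j$ and show that the conditional failure probability is at most $\delta$. All norms below are conditional on $h_2$.

Write $Z=Z'+Z''$, where $Z'$ collects the pairs with $g_j(x)\ne g_j(y)$. Table $j$ accepts no pairing with a loop on such pairs. Lemmas~\ref{lem:positive} and~\ref{lem:rows} with $J=\{j\}$, followed by Lemma~\ref{lem:cycles}, give
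\begin{align*}
\|sZ'\|_p^p&\le\sum_{\pi:\ \alpha(\pi)=0}W(\pi)\sum_{v_1+\dots+v_p=0}\ \prod_eR(v_e)[g_j(v_e)\in\Sigma_0]\\
&\le G_p^p\;\E_\chi\Big(1+\sum_{v\ne0}R(v)[g_j(v)\in\Sigma_0]\chi(v)\Big)^p\le G_p^p(1+\xi)^p.
\end{align*}
The last step is Bonami's inequality. It applies with degree $2c$, because a difference of two keys has at most $2c$ non-zero coordinates.

For $Z''$ we only use $0\le\E[\kappa(\bi,\bz)\mid h_2]\le[\sum_tz_t=0]$. In the same way,
\[
\|Z''\|_p^p\le\E_\chi\Big(\sum_{v\ne0}R(v)[g_j(v)=0]\chi(v)\Big)^p\le(\xi\eps)^p.
\]
Substituting the value of $G_p$ and $\Lambda=s^2/m+p$, we obtain
\[
\ee^{1/2}\|Z\|_p\le(1+\xi)\,\frac{\ee\,(p!)^{1/p}}p\Big(\sqrt{\frac{2p}m}+\frac{4p}s\Big)+2\xi\eps.
\]
As $C_\zeta\to\infty$, we have $\ee\,(p!)^{1/p}/p\to1$, $p/s=o(\eps)$, and $\sqrt{2p/m}\le(1+o(1))\,\eps\sqrt{4/(4+\zeta)}$. So the right-hand side is at most $\eps$ if we first choose $\xi$ small and then $C_\zeta$ large. By Markov's inequality, $\Pr[|Z|\ge\eps\mid h_2]\le\ee^{-p/2}\le\delta$.
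\end{proof}

\subsection{The Additive Term}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Put $n=bN^d$, so that $1/n=\frac smN^{-d}$.

For the first part, let $t=\lfloor2/\eps\rfloor\ge2$. Let $w$ equal $t^{-1/2}$ on $t$ keys that differ only in their first character. On these keys, $(h_1,h_2,\sigma_1)$ is fully random. Since $\binom t2\ge(t+1)^2/9\ge\frac49\eps^{-2}$, two of them have the same value of $(h_1,h_2)$ with probability at least
\[
1-\ee^{-\binom t2/n}\ge\tfrac29\min\{1,\eps^{-2}/n\}.
\]
Suppose that this happens, choose such a pair $x,y$ using only $(h_1,h_2)$, and fix everything except $\sigma_1(x)$ and $\sigma_1(y)$. Then $Z$ is multilinear in these two signs, and the coefficient of their product is $2/t\ge\eps$. At least one of the four choices of signs therefore gives $|Z|\ge\eps$.

For the second part, let $w$ be the constant positive unit vector on $[c]^c\subseteq\Sigma^c$. Put $k=\lfloor2c/3\rfloor$ and $\eps=\frac12(2/c)^k$. The pairs of keys in the support that differ in exactly $k$ positions give
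\[
\binom ck\binom c2^k=\binom ck2^k(1-1/c)^k(c/2)^{2k}=\Omega(3^cc^{-1/2}\eps^{-2})
\]
distinct differences $v$. Each of them has $R(v)=(2/c)^k=2\eps$.

In total, the support has fewer than $c^{2c}\le n/2$ non-zero differences. Any two of them are linearly independent, so they both lie in the kernel of $(h_1,h_2)$ with probability $1/n^2$. Thus each $v$ above is the only one in the kernel with probability at least $1/(2n)$. These events are disjoint, and by \eqref{eq:z0} each of them implies $|Z_0|=2\eps$.
\end{proof}

\section{Analysis of Polynomial Hashing}\label{sec:poly}

\begin{proof}[Proof of Theorem~\ref{thm:poly}]
Let $p$ be the least even integer with $p\ge\ln(2/\delta)$. Let $s=\lceil24p/\eps\rceil$, and let $b$ be the least power of two with $b\ge23/\eps$. Put $\ell=\lceil\log_2(4us)\rceil$ and $\F=\F_{2^\ell}$, and regard the keys as distinct elements of $\F$.

\medskip\noindent\emph{Construction.}
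Let $h(i,x)$ consist of the first $\log_2b$ bits of $a_ix$, where the $a_i\in\F$ are independent and uniform. Two distinct keys then collide independently in each row, with probability $1/b$.

Fix a basis $\omega_0,\dots,\omega_{\ell-1}$ of $\F$ over $\F_2$, and let $V_k$ be the span of its first $k$ elements. Let $n=2^{k_0}$ be the least power of two with $n\ge s/\ell$, and let $2^{k_1}$ be the least power of two that is at least $\max\{2p,n\}$. Give each key its own coset of $V_{k_0}$, using the binary expansion of the key. Choose a uniformly random polynomial $P$ of degree below $2^{k_1}$. The values of $P$ on the coset of $x$ supply at least $s$ bits, which we use as the signs $\sigma(i,x)$. These signs are $2p$-wise independent, and independent of $h$.

\medskip\noindent\emph{Correctness.}
Take $c=1$, and fix $\bz$ with two distinct keys in every factor. The signs in $\kappa(\bi,\bz)$ average to zero unless some pairing matches only equal arguments $(i_t,z_t)$. Such a pairing has rank zero and no loops, and it forces $\sum_tz_t=0$. The rows are constant along each of its cycles. As in Lemma~\ref{lem:rows}, the sum over these rows is at most the expected product of one collision count per cycle. By H\"older's inequality and Lemma~\ref{lem:bernoulli}, this is at most $W(\pi)$. So $X$ is $(p,0)$-paired, and Theorem~\ref{thm:general} gives the failure probability $2\ee^{-p}\le\delta$.

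\medskip\noindent\emph{Time and space.}
We evaluate $P$ by the method of~\cite{LCH}. The polynomial $F_k(y)=\prod_{v\in V_k}(y-v)$ is additive, is constant on cosets of $V_k$, and satisfies
\[
F_{k+1}(y)=F_k(y)\big(F_k(y)+F_k(\omega_k)\big).
\]
We store the constants $F_k(\omega_k)$, and the coefficients of $P$ in the basis $\{\prod_{k\in I}F_k:I\subseteq[k_1]\}$. On a coset of $V_k$, a combination of the products with $I\subseteq[k+1]$ reduces to a combination of those with $I\subseteq[k]$. This takes $O(2^k)$ operations, including the evaluation of $F_k$.

To compute a column, we follow a single coset down to level $k_0$, and then all of its subcosets down to level $0$. The cost is $O(2^{k_1}+n\log n)$. This is $O(s)$, because $2^{k_1}\le2s$, $n\le\max\{1,2s/\ell\}$ and $\log_2n\le\ell$. The locations take $s$ further multiplications, and the whole description has $O(s)$ field elements.
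\end{proof}

\end{document}
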